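# Stochastic gradient descent follows its flatness-dependent effective loss in any dimension, up to a sharp noise ceiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why stochastic gradient descent (SGD) ends at flat solutions is a basic question in deep learning. Yang, Tang and Tu explained this preference by an effective loss, derived by adiabatic elimination in a two-dimensional valley. Rigorous versions of this picture need the total noise to be small, so that motion along the valley is much slower than relaxation across it. Here we remove this requirement. We study discrete SGD in a valley with $n$ sharp and $d$ flat directions and Hessian-aligned noise of strength $\Delta$ per direction. We prove that in every steady state the mean squared gradient of the normalized effective loss is $O(d\Delta)$. The constant is independent of both dimensions, the order in $\Delta$ is optimal, and the total noise $n\Delta$ may be of order one. The result holds below an explicit noise ceiling, which is sharp at small learning rate. Above it, the minimum of the effective loss can repel SGD. For noise covariance proportional to a power $\gamma$ of the Hessian, a finite ceiling persists at vanishing learning rate exactly when $\gamma>1$.

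---

Overparameterized neural networks have extended valleys of low loss, and the flatter parts of these valleys often generalize better [1,2]. Yang, Tang and Tu [3] showed in a two-dimensional model that anisotropic SGD noise adds a flatness-dependent term to the loss. They replaced SGD by a Fokker–Planck equation, dropped the cross-diffusion terms and eliminated the sharp direction adiabatically. Related averaging arguments appear in Refs. [4–6]. Measurements in networks support a power law between noise and curvature, with an exponent between 1 and 2 [7].

Rigorous results began with label noise [8]. Damian, Ma and Lee [9] allowed a finite learning rate and proved that some iterate approaches a stationary point of a regularized loss. Their noise must be small, with constants polynomial in the dimension. Li, Wang and Arora [10] and Shalova, Schlichting and Peletier [11] derived the limiting motion on a general manifold of minima as the learning rate or the noise vanishes in fixed dimension. In all these theorems the fluctuations across the valley contribute a vanishing amount to the loss. Schmid and Murray [12] treat larger fluctuations through equations for the mean and covariance, but they assume a Gaussian closure.

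With many sharp directions, weak noise in each of them adds up to a finite force, and the timescales no longer separate. We address two questions in this regime: (1) whether the effective loss still determines the steady state of SGD; (2) how much noise this description can tolerate. All proofs are in the Supplementary Materials (SM).

*A valley with many sharp directions.* Let $\theta=(x,y)$, with flat coordinates $x\in\mathbb R^d$ and sharp coordinates $y\in\mathbb R^n$. The loss is

$$L(x,y)=U(x)+\tfrac12\,y^{\mathsf T}H(x)\,y. \tag{1}$$

This is the general valley of Refs. [3,4], except that the eigenvectors of the symmetric matrix $H(x)$ may also rotate. At learning rate $\eta$, SGD is

$$\theta_{t+1}=\theta_t-\eta\nabla L(\theta_t)+\zeta_t,\qquad \zeta_t\sim\mathcal N\big(0,\,2\eta\Delta\,D(\theta_t)\big), \tag{2}$$

where the law of $\zeta_t$ is conditional on the past. We call $\tau=n\Delta$ the total noise. For a fixed constant $K$ we assume the following.

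**(A1)** The spectrum of $H(x)$ lies in $[\lambda_-,\lambda_+]\subset(0,2/\eta)$, and $\tau\le K$. The derivatives of orders one to three of $H$ (in operator norm) and of $U/\tau$, taken along unit vectors, are bounded by $K$. The function $U$ is bounded below.

**(A2)** The matrix $D$ is continuous. There are $\nu\in[0,K]$ and a function $f$, positive and analytic near $[\lambda_-,\lambda_+]$, such that

$$\|D_{xx}\|\le\nu+K(\tau+|y|^2+|y|^4),\qquad 0\preceq D_{yy}-f(H)\preceq K|y|^2I,\qquad \operatorname{rank}\big(D_{yy}-f(H)\big)\le d.$$

The cross-diffusion block $D_{xy}$ is unrestricted. Scaling $U$ with $\tau$ selects the regime in which the tilt of the valley and the noise compete.

Both models of Ref. [3] are included. Their random-shift model has $D=(\nabla^2L)^2$, $f(\lambda)=\lambda^2$, $\nu=0$ and $\Delta=\eta\sigma$, where $\sigma$ is the batch noise. Their constant-noise model has $f=1$, with anisotropy $1/\nu$.

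*The effective loss at finite noise.* If $x$ is held fixed and the noise in $y$ has covariance $2\eta\Delta f(H)$, the covariance of $y$ relaxes to $V^*(x)=\Delta v(H(x))$. Averaging the force on $x$ then gives the gradient of an effective loss $\Phi$:

$$v(\lambda)=\frac{f(\lambda)}{\lambda(1-\eta\lambda/2)},\qquad \Phi(x)=U(x)+\frac\Delta2\operatorname{tr}w(H(x)),\qquad w'=v. \tag{3}$$

Since $w$ is increasing, the added term favors flat solutions. For $f=1$ and $\eta\to0$ it is $-\Delta\sum_i\ln F_i$, where $F_i=\lambda_i^{-1/2}$ is the flatness of Ref. [3]. For $f=\lambda$ it is the regularizer of Ref. [9]. Equation (3) is thus the expected formula. The issue is its range of validity, because at finite $\tau$ the covariance lags behind $V^*(x)$.

Fix a positive number $k\ge\max_{[\lambda_-,\lambda_+]}|v'|$. We measure the feedback caused by the lag with

$$\chi=k\Delta\,\sup_{x,\,|e|=1}\ \sum_{i,j}\frac{\eta\,(\partial_eH)_{ij}^2}{2\,(1-|\rho_i\rho_j|)},\qquad \rho_i=1-\eta\lambda_i(x), \tag{4}$$

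where the entries are taken in an eigenbasis of $H(x)$. As $\eta\to0$, the sum tends to $\sum_{ij}(\partial_eH)_{ij}^2/[2(\lambda_i+\lambda_j)]$. This is the squared speed of the Hessian along the valley in the Bures–Wasserstein metric. Our noise condition is

$$\chi+C_1\eta\tau\le1-\alpha\quad\text{for some }\alpha\in(0,1). \tag{5}$$

The constant $C_1$ is given in Sec. IIB of the SM. It is independent of $n,d,\Delta$ and stays bounded as $\eta\to0$.

Let $\varphi=\Phi/\tau$ be the normalized effective loss, and put $\beta=d(\Delta+\nu/n)$. A steady state means an invariant probability measure of Eq. (2).

**Theorem 1.** *Assume (A1), (A2) and Eq. (5). If $v$ is strictly decreasing and $\eta\lambda_+\le1/2$, the term $\chi$ may be omitted from Eq. (5). There are constants $c,C>0$, depending only on $K,\lambda_\pm,f,\eta,k,\alpha$, such that the following hold for all $n,d\ge1$ whenever $d\Delta\le c$.*

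*(a) Every steady state satisfies*

$$\mathbb E|\nabla\varphi(x)|^2\le C\beta. \tag{6}$$

*(b) Start from any $x_0$ with $y_0\sim\mathcal N(0,V^*(x_0))$. For every $T\ge1$,*

$$\frac1T\sum_{t<T}\mathbb E|\nabla\varphi(x_t)|^2\le C\left[\frac{1+\varphi(x_0)-\inf\varphi}{\tau T}+\beta\right]. \tag{7}$$

*(c) For the same start, and $\tau T\beta\le1$,*

$$\mathbb E\max_{t\le T}\big[\varphi(x_t)-\varphi(x_0)\big]\le C\sqrt{\tau T\beta}. \tag{8}$$

For $\nu=0$ the only small parameter is $d\Delta$. The theorem therefore covers both weak noise in two dimensions and finite total noise with $n\gg d$. Since $\chi=O(\tau)$, every stable learning rate is allowed when $\tau$ is below a dimension-independent constant. The order $\Delta$ in Eq. (6) cannot be improved (Sec. IIIB in SM).

Equations (7) and (8) describe the search. For $1\ll\tau T\ll1/\beta$, SGD spends most of its time at nearly critical points of $\varphi$, and it does not rise appreciably above its initial value of $\varphi$. The time needed scales as $1/\tau$, so stronger noise speeds up the search.

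As an example, take the landscape of Ref. [3], with $U=\varepsilon\lambda_0x^2/2$ and $H=(\lambda_0+\lambda_1x^2+\lambda_2x^4)I$. Here $\lambda_1<0$, and the landscape is modified far from the origin to satisfy (A1). The sharp solution $x=0$ turns from a minimum into a maximum of $\Phi$ at

$$n\Delta^*=-\frac{\varepsilon}{\lambda_1}\Big(1-\frac{\eta\lambda_0}{2}\Big). \tag{9}$$

For their parameters $n=1$, $\eta=0.04$, $\varepsilon=0.001$, $\lambda_0=8$ and $\lambda_1=-2$, this gives $\sigma^*=0.0105$. That is the critical point they report from simulation (their Fig. S4), whereas their continuous-time formula gives $0.0125$.

*Superlinear noise sets a ceiling.* If $v$ increases with curvature, moving to a sharper region raises the variance after a delay. The larger variance then pushes $x$ back. Strong delayed feedback of this kind can destabilize a minimum of $\Phi$.

**Theorem 2.** *Let $d=1$ and $H=\lambda(x)I$, where $\lambda$ is smooth, positive and constant outside a bounded interval. Fix $\tau$, put $v_0(\lambda)=f(\lambda)/\lambda$, and suppose that at some point $x^*$*

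$$\tau\,v_0'(\lambda(x^*))\,\frac{\lambda'(x^*)^2}{4\lambda(x^*)}>1. \tag{10}$$

*For every sufficiently small $\eta$ there is a function $U$, satisfying (A1), with the following properties. The only critical point of $\Phi$ is a nondegenerate global minimum at $x^*$. For any noise satisfying (A2) with $\Delta=\tau/n$, steady states exist for all large $n$. All of them satisfy $\mathbb E|\varphi'(x)|^2\ge c_0$, where $c_0>0$ is independent of $n$.*

In the random-shift model $v_0'=1$. For these landscapes, $\chi$ then tends to the maximum over $x^*$ of the left side of Eq. (10) as $\eta\to0$. Theorems 1 and 2 therefore meet at the ceiling

$$\tau_m=\frac{4}{\max_x\lambda'(x)^2/\lambda(x)}=\min_x\frac{F(x)^4}{F'(x)^2}. \tag{11}$$

At small learning rate, the effective loss locates the steady state for every admissible $U$ if $\tau<\tau_m$. It fails for some $U$ if $\tau>\tau_m$.

For $f=\lambda^\gamma$, the theorems separate the cases at $\gamma=1$:

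- If $\gamma<1$, then $v$ is decreasing at small $\eta$, and $\chi$ drops out.
- If $\gamma=1$, we may take $k=O(\eta)$, so $\chi=O(\eta\tau)$.
- If $\gamma>1$, Eq. (10) holds at some finite $\tau$ for every nonconstant $\lambda(x)$.

Thus for $\gamma\le1$ any fixed total noise is allowed once $\eta$ is small enough, and for $\gamma>1$ it is not.

This ceiling differs from the divergence bound of Ref. [3], which comes from $\eta\lambda>2$ and goes to infinity as $\eta\to0$. The instability also differs from self-stabilization at the edge of stability [13], since here $\eta\lambda\ll1$. A numerical example of cycling SGD was given in Ref. [9], where the drift has no fixed potential. In Theorem 2 the averaged drift has a potential, and its minimum repels.

*Bent valleys.* Any loss that is a strictly convex quadratic in a block $y$ of the weights takes the form (1) after replacing $y$ by $y-y_*(x)$. At finite total noise the conclusion survives this bending of the valley.

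**Theorem 3.** *Let $d\le n$. Replace $y$ by $y-y_*(x)$ in Eq. (1), where $y_*$ and its first two derivatives along unit vectors have Euclidean norm at most $K$. Replace $|y|^2$ by $1+|y|^2$ in (A2). There is $\eta_0>0$, independent of $n,d,\Delta$, such that if $\eta\le\eta_0$, $\chi\le1-\alpha$ and $d\Delta\le c$, then every steady state satisfies $\mathbb E|\nabla\Phi(x)|^2\le Cd\Delta$.*

*Discussions.* The flatness-dependent regularization of SGD does not require a separation of timescales. It requires that the force on the flat coordinates average out, which is controlled by $d\Delta$, and that the delayed feedback stay below the ceiling. To our knowledge, Theorem 1 is the first dimension-independent steady-state bound for this regularization at finite total noise. The superlinear exponents measured for cross-entropy loss [7] lie in the range where a ceiling exists.

The results have limits. The loss is quadratic in the sharp coordinates, their curvature is bounded below, and the noise is Gaussian. References [9–11] allow more general landscapes at small noise. Theorem 1 does not give the relative weights of different critical points in the steady state. The ceiling is shown to be sharp for isotropic $H$, in the worst case over $U$, as $\eta\to0$.

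---

# SUPPLEMENTARY MATERIALS

## I. Supplementary materials on the model

### A. Notation and elementary bounds

We write $A:B=\operatorname{tr}(AB)$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Expectation given the past up to time $t$ is $\mathbb E_t$. Constants $c,C$ may change from line to line and never depend on $n,d,\Delta$. Put

$$R=I-\eta H,\qquad q=\max\Big\{\tfrac12,\max_{[\lambda_-,\lambda_+]}|1-\eta\lambda|\Big\}<1,\qquad \kappa=k\Delta,\qquad \delta_t=x_{t+1}-x_t .$$

Equation (3) gives

$$(I-R^2)V^*=2\eta\Delta f(H),\qquad \partial_e\Phi=\partial_eU+\tfrac12\,\partial_eH:V^*.$$

Cauchy's integral formula bounds the first three derivatives of $v(H(x))$ by $C$ in operator norm. Hence the first three derivatives of $\Phi$ are bounded by $C\tau$, and $\|V^*(x)-V^*(x')\|\le C\Delta|x-x'|$.

To check (A2) for the random-shift model, let $B=\nabla_x\nabla_yL$. This is an $n\times d$ matrix with $\|B\|\le K|y|$. Then $D_{yy}=H^2+BB^{\mathsf T}$ and $D_{xx}=(\nabla_x^2L)^2+B^{\mathsf T}B$, so (A2) holds with a larger $K$. The same computation applies to the bent valley, where $\|B\|\le C(1+|y|)$.

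### B. Moments

We index time by $\mathbb Z$. For a steady state we take the stationary chain. For Theorem 1(b,c) we freeze $x_t=x_0$ for $t\le0$. The past of $y$ is then taken to be the stationary Gaussian chain with noise covariance $2\eta\Delta f(H(x_0))$. In both cases

$$y_{t+1}=R_ty_t+\zeta^y_t,\qquad \Sigma_t\equiv\operatorname{Cov}_t\zeta_t^y=2\eta\Delta f(H_t)+\Gamma_t,$$

where $\Gamma_t\succeq0$, $\|\Gamma_t\|\le C\Delta|y_t|^2$ and $\|\Gamma_t\|_1\le Cd\Delta|y_t|^2$.

**Lemma 1.** *If $d\Delta\le c$, then $\|y_t\|_{L^{16}}\le C\sqrt\tau$, $\|\delta_t\|_{L^8}\le C$ and $\mathbb E|\zeta_t^x|^2\le C\tau\beta$.*

*Proof.* Since $\operatorname{tr}\Sigma_t\le C(\tau+d\Delta|y_t|^2)$, Gaussian moment bounds give

$$\big(\mathbb E_t|y_{t+1}|^{16}\big)^{1/16}\le\big(q+C\sqrt{d\Delta}\big)|y_t|+C\sqrt\tau .$$

For small $d\Delta$, convexity gives $\mathbb E_t|y_{t+1}|^{16}\le q_1|y_t|^{16}+C\tau^8$ with $q_1<1$. Iterating proves the first bound. In a steady state, apply Jensen's inequality to $\min(|y|^{16},M)$, iterate, and then let $M\to\infty$.

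The other two bounds follow from $|\nabla_xL|\le K(\tau+|y|^2)$ and $\operatorname{tr}D_{xx}\le d\|D_{xx}\|$. ∎

### C. Separating lag from fluctuation

Let $V_t$ be the unique bounded solution on $\mathbb Z$ of

$$V_{t+1}=R_tV_tR_t+(I-R_t^2)V^*(x_t). \tag{S1}$$

The recursion preserves the condition that the spectrum of $V/\Delta$ lie in the interval $v([\lambda_-,\lambda_+])$, so $V_t$ satisfies it. Define the lag $W_t=V_t-V^*(x_t)$ and the fluctuation $Z_t=y_ty_t^{\mathsf T}-V_t$. For the frozen past, $W_0=0$.

With $M_t=y_{t+1}y_{t+1}^{\mathsf T}-\mathbb E_t[y_{t+1}y_{t+1}^{\mathsf T}]$, we have

$$V_{t+1}-V^*(x_t)=R_tW_tR_t,\qquad Z_{t+1}=R_tZ_tR_t+M_t+\Gamma_t. \tag{S2}$$

Define $z_t\in\mathbb R^d$ by $e\cdot z_t=\frac12\partial_eH(x_t):Z_t$. Outside the frozen past, the update of $x$ is

$$e\cdot\delta_t=-\eta\big[\partial_e\Phi(x_t)+\tfrac12\partial_eH(x_t):W_t+e\cdot z_t\big]+e\cdot\zeta^x_t. \tag{S3}$$

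These identities are exact.

## II. Supplementary materials on the effective loss

### A. Concentration of the fluctuation

The path of $x$ depends on the noise that drives $y$, so $V_t$ is not a conditional covariance of $y_t$. We handle this dependence by bounding the fluctuation uniformly over paths, using chaining [14].

**Lemma 2.** *Let $A(e,x,x')$ be a symmetric matrix, linear in $e\in\mathbb R^d$. Suppose its operator norm and its Lipschitz constant in $(x,x')$ are at most $C|e|$. Define $z_t^A$ by $e\cdot z^A_t=A(e,x_{t-1},x_t):Z_t$. Then $\mathbb E|z_t^A|^2\le Cd\tau\Delta$.*

*Proof.* If $d>n$, use $|z_t^A|\le C\|Z_t\|_1\le C(|y_t|^2+\tau)$ and $\tau^2\le d\tau\Delta$. Assume now that $d\le n$.

Iterating Eq. (S2) gives

$$A:Z_t=\sum_{j\ge1}B_j:(M_{t-j}+\Gamma_{t-j}),\qquad B_j=\Pi^{\mathsf T}A\Pi,\quad \Pi=R_{t-1}\cdots R_{t-j+1}.$$

For $|e|\le1$ we have $\|B_j\|\le Cq^{2j}$. The $\Gamma$ terms therefore contribute at most $Cd\Delta\tau\le C\sqrt{d\tau\Delta}$ in $L^2$.

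Fix $j$, put $s=t-j$, and condition on the past up to time $s$. Regard $B_j$ as a function of a free parameter

$$\omega=(e,\ x_{s+1}-x_s,\ \dots,\ x_t-x_s)\in\mathbb R^m,\qquad m=(j+1)d .$$

On $|e|\le1$ this function has Lipschitz constant at most $Cjq^{2j}$, and it vanishes at $\omega=0$.

For a fixed symmetric $B$, put $a=R_sy_s$ and $\zeta=\zeta_s^y$. Then

$$B:M_s=2a^{\mathsf T}B\zeta+\zeta^{\mathsf T}B\zeta-\operatorname{tr}B\Sigma_s .$$

The Gaussian Hanson–Wright inequality [14] bounds its conditional $L^p$ norm, for $p\ge2$, by

$$C\|B\|\Big[\sqrt p\,\big(|a|\,\|\Sigma_s\|^{1/2}+\|\Sigma_s\|_F\big)+p\|\Sigma_s\|\Big]\le C\|B\|\,G_s\big(\sqrt{p\tau\Delta}+p\Delta\big). \tag{S4}$$

Here $G_s=(1+|y_s|^2)(1+|y_s|/\sqrt\tau)$, and $\|G_s\|_{L^4}\le C$ by Lemma 1.

Let $S(r)$ be the supremum of $|B_j(\omega):M_s|$ over $|e|\le1$ and $|\omega|\le r$. Cover this set by nets of mesh $r2^{-i}$, $i\ge0$, with at most $(C2^i)^m$ points each. Link each point to a nearest point of the preceding net, and link the first net to $0$.

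For $N$ random variables and $p=4+\ln N$, the $L^4$ norm of their largest absolute value is at most $3$ times their largest $L^p$ norm. Apply this and Eq. (S4) to the increments along the links at level $i$, where $p\le Cm(i+1)$. Summing over $i$ gives

$$\|S(r)\|_{L^4}\le Cjq^{2j}r\big(\sqrt{m\tau\Delta}+m\Delta\big)\le Cj^2q^{2j}r\sqrt{d\tau\Delta}.$$

The last step uses $d\Delta\le\tau$.

For the actual path, $|\omega|\le r_*\equiv1+\sum_{l=1}^j|x_{s+l}-x_s|$. Lemma 1 gives $\|r_*\|_{L^8}\le Cj^2$. By the Hölder and Markov inequalities,

$$\Big\|\sup_{|e|\le1}|B_j:M_s|\Big\|_{L^2}\le\sum_{i\ge0}\|S(2^{i+1})\|_{L^4}\,\mathbb P(r_*\ge2^i)^{1/4}\le Cj^6q^{2j}\sqrt{d\tau\Delta}.$$

This is summable over $j$. ∎

### B. An energy that controls the lag

Put $\mathcal D_t=|\delta_t|^2+\|W_t\|_F^2/\Delta$.

**Lemma 3.** *Under the hypotheses of Theorem 1, there is a function $\mathcal E(x,V)$ with two properties. First, $\mathcal E-\Phi$ is bounded, is at least $\|W\|_F^2/(4\kappa)$, and vanishes when $W=0$. Second, along every trajectory,*

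$$\mathcal E_{t+1}-\mathcal E_t\le-c\,\mathcal D_t+C\big(|z_t|^2+|\zeta_t^x|^2\big). \tag{S5}$$

*Proof.* We omit the index $t$ and mark time $t+1$ by a prime.

*General $v$.* Take

$$\mathcal E(x,V)=\Phi(x)+\frac{\|V-V^*(x)\|_F^2}{4\kappa}.$$

Energies that add such a gap to the objective are used for gradient descent–ascent [15].

Work in an eigenbasis of $H(x)$. The Daleckii–Krein formula [16] states that the entries of $\partial_ev(H)$ are those of $\partial_eH$ multiplied by divided differences of $v$. Hence

$$|(\partial_eV^*)_{ij}|\le\kappa\,|(\partial_eH)_{ij}|.$$

Also $\|V-V^*(x)\|\le\kappa(\lambda_+-\lambda_-)$ for every $x$. So at fixed $V$, the second derivative of $\mathcal E$ along any unit vector is at most

$$\Lambda=\sup_{x,|e|=1}\Big[|\partial_e^2\Phi|+\frac\kappa2\|\partial_eH\|_F^2+\frac\Delta2(\lambda_+-\lambda_-)\|\partial_e^2v(H)\|_1\Big].$$

Each term is $O(\tau)$. We choose $C_1$ so that $\Lambda\le2C_1\tau$.

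Put $h=\partial_\delta H(x)$ and $r_{ij}=|\rho_i\rho_j|$. First replace $V$ by $V'$ using Eq. (S2), then expand in $x$. Equation (S3) with $e=\delta$ eliminates $\partial_\delta\Phi$ and gives

$$\mathcal E'-\mathcal E\le-\Big(\frac1\eta-\frac\Lambda2\Big)|\delta|^2+\delta\cdot\Big(\frac{\zeta^x}\eta-z\Big)+\sum_{ij}\Big[\frac{1+r_{ij}}2|W_{ij}h_{ij}|-\frac{1-r_{ij}^2}{4\kappa}W_{ij}^2\Big].$$

With $\vartheta=1-\alpha/2$, the arithmetic–geometric mean inequality yields

$$\frac{1+r}2|Wh|\le\vartheta\,\frac{1-r^2}{4\kappa}W^2+\frac{\kappa\,h^2}{2\vartheta(1-r)} .$$

By Eq. (4), the last terms sum to at most $\chi|\delta|^2/(\vartheta\eta)$. Since $\chi\le\vartheta$, we have $\chi/\vartheta\le\chi+\alpha/2$. Equation (5) then gives

$$\mathcal E'-\mathcal E\le-\frac{\alpha}{2\eta}|\delta|^2-\frac{\alpha(1-q^4)}{8\kappa}\|W\|_F^2+\delta\cdot\Big(\frac{\zeta^x}{\eta}-z\Big).$$

Young's inequality proves Eq. (S5).

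*Strictly decreasing $v$.* Define $\psi$ on the range of $v$ by $\psi'(v(\lambda))=-\lambda/2$. The slope of $\psi'$ is at least $1/(2k)$, so

$$\mathcal B(u,\lambda)\equiv\psi(u)-\psi(v(\lambda))+\frac\lambda2\big(u-v(\lambda)\big)\ge\frac{(u-v(\lambda))^2}{4k}.$$

Let $u_l$ be the eigenvalues of $V/\Delta$. Let $o_{il}$ be the squared overlap between the $i$th eigenvector of $H$ and the $l$th eigenvector of $V$. Take

$$\mathcal E=\Phi+\Delta\sum_{i,l}o_{il}\,\mathcal B(u_l,\lambda_i)=U+\tfrac12H:V+\Delta\operatorname{tr}\psi(V/\Delta)+\text{const}.$$

The second equality holds because $\psi(v(\lambda))+\lambda v(\lambda)/2$ has derivative $v/2$. The first form gives the stated properties of $\mathcal E-\Phi$.

By Eq. (S1), each eigenvalue of $V'/\Delta$ is a weighted average of eigenvalues of $V/\Delta$ and $v(H)$. Convexity of $\psi$ gives Jensen's trace inequality [17]:

$$\operatorname{tr}\psi(V'/\Delta)\le\operatorname{tr}\big[R^2\psi(V/\Delta)\big]+\operatorname{tr}\big[(I-R^2)\psi(v(H))\big].$$

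Therefore

$$\mathcal E(x,V')-\Phi(x)\le\Delta\sum_{i,l}o_{il}\,\rho_i^2\,\mathcal B(u_l,\lambda_i),$$

and the update of $V$ lowers $\mathcal E$ by at least $(1-q^2)\|W\|_F^2/(4\kappa)$.

For the update of $x$, use the second form of $\mathcal E$ and Eq. (S3). With $\Lambda'=K\tau(1+\frac12\max v)$,

$$\mathcal E(x',V')-\mathcal E(x,V')\le-\Big(\frac1\eta-\frac{\Lambda'}2\Big)|\delta|^2+\delta\cdot\Big(\frac{\zeta^x}\eta-z\Big)+\tfrac12\,h:(V'-V).$$

We have $\|V'-V\|_F\le2\eta\lambda_+\|W\|_F$. Also $1-q^2\ge\eta\lambda_-$, because $\eta\lambda_+\le1/2$. Hence

$$\tfrac12\,h:(V'-V)\le\frac{1-q^2}{8\kappa}\|W\|_F^2+\frac{2kK^2\lambda_+^2}{\lambda_-}\,\eta\tau|\delta|^2 .$$

Enlarge $C_1$, if necessary, to exceed $\Lambda'/(2\tau)+2kK^2\lambda_+^2\eta/\lambda_-$. Then $C_1\eta\tau\le1-\alpha$ implies Eq. (S5). ∎

### C. A corrector that gives uniformity in the total noise

Lemmas 2 and 3 alone would give an error of order $d/n$ when $\nu=0$, which is not small in two dimensions. A perturbed test function [18] gains the missing factor $\tau$.

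Define

$$P_e(x)=\frac\eta2\sum_{j\ge0}R^j(\partial_eH)R^j,\qquad P(x)=P_{\nabla\Phi(x)}(x).$$

Then $P-RPR=\frac\eta2\partial_{\nabla\Phi}H$ and $\|P\|\le C|\nabla\Phi|$. The first two derivatives of $P$ are bounded by $C\tau$. Put

$$Y_t=W_t+Z_t,\qquad Q_t=P(x_t):Y_t .$$

Let $\hat z_t$ and $\tilde z_t$ be the vectors of Lemma 2 for the respective choices

$$A=P_e(x'),\qquad A=\frac1\tau\int_0^1\partial_eP\big(x+s(x'-x)\big)\,ds .$$

Collect the error terms as

$$\mathcal R_t=|z_t|^2+|\hat z_t|^2+|\tilde z_t|^2+|\zeta^x_t|^2+d\Delta|y_t|^2 .$$

Lemmas 1 and 2 give $\mathbb E\mathcal R_t\le C\tau\beta$. Using $\|W\|_1\le\sqrt n\|W\|_F$, we also have

$$|Q_t|\le C\tau\big(\|W_t\|_F/\sqrt\Delta+|\hat z_t|\big),\qquad \mathbb E|Q_t|\le C\tau^2. \tag{S6}$$

**Lemma 4.** *There are martingale differences $m_t$ with $\mathbb Em_t^2\le C\tau^3\beta$ such that*

$$[\Phi(x_{t+1})-Q_{t+1}]-[\Phi(x_t)-Q_t]\le-\frac\eta2|\nabla\Phi(x_t)|^2+m_t+C\tau\,(\mathcal D_t+\mathcal R_t+\mathcal R_{t+1}). \tag{S7}$$

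*Proof.* Put $\delta V^*=V^*(x')-V^*(x)$. Equation (S2) gives $Y'=RYR+M+\Gamma-\delta V^*$. Therefore

$$Q'-Q=-\tfrac\eta2\,\partial_{\nabla\Phi}H:Y+P:(M+\Gamma-\delta V^*)+(P'-P):Y',$$

where $P'=P(x')$. Taylor's formula and Eq. (S3) give

$$\Phi(x')-\Phi(x)\le-\eta|\nabla\Phi|^2-\tfrac\eta2\,\partial_{\nabla\Phi}H:Y+\nabla\Phi\cdot\zeta^x+C\tau|\delta|^2 .$$

The terms in $\partial_{\nabla\Phi}H:Y$ cancel on subtraction.

Set $m=\nabla\Phi\cdot\zeta^x-P:M$. Its variance bound follows from Lemma 1 and Eq. (S4). The remaining terms satisfy

$$|P:\Gamma|\le C\tau\,d\Delta|y|^2,$$

$$|P:\delta V^*|\le C\tau|\nabla\Phi||\delta|\le\tfrac\eta2|\nabla\Phi|^2+C\tau^2|\delta|^2,$$

$$|(P'-P):Y'|\le C\tau|\delta|\big(\sqrt n\,\|W'\|_F+|\tilde z'|\big).$$

Finally, $W'=RWR-\delta V^*$ implies $n\|W'\|_F^2\le C\mathcal D$. ∎

### D. Proof of Theorem 1

*(a)* If two random variables have the same law and an integrable difference, that difference has mean zero. This follows by truncation and dominated convergence. It applies to the left sides of Eqs. (S5) and (S7), since $\Phi$ is Lipschitz.

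Equation (S5) gives $\mathbb E\mathcal D\le C\tau\beta$. Equation (S7) then gives $\mathbb E|\nabla\Phi|^2\le C\tau^2\beta$, which is Eq. (6).

*(b)* We have $\mathcal E_0=\Phi(x_0)$ and $\mathcal E_T\ge\inf\Phi$. Summing Eq. (S5) yields

$$\sum_{t<T}\mathbb E\mathcal D_t\le C\,[\Phi(x_0)-\inf\Phi+T\tau\beta].$$

Sum Eq. (S7), and insert this bound and Eq. (S6):

$$\sum_{t<T}\mathbb E|\nabla\Phi(x_t)|^2\le C\,[\Phi(x_0)-\inf\Phi+\tau^2+T\tau^2\beta].$$

Division by $T\tau^2$ gives Eq. (7).

*(c)* Let $\mathcal S=\sum_{t=0}^T\mathcal R_t$, so that $\mathbb E\mathcal S\le C\tau T\beta$. At any time $t\le T$ with $\Phi(x_t)\ge\Phi(x_0)$, summing Eq. (S5) gives

$$\|W_t\|_F^2/\Delta+\sum_{s<t}\mathcal D_s\le C\mathcal S .$$

At such a time, Eqs. (S6) and (S7) imply

$$\varphi(x_t)-\varphi(x_0)\le C\big(\mathcal S+\sqrt{\mathcal S}\big)+\frac1\tau\max_{l\le T}\Big|\sum_{s<l}m_s\Big| .$$

At all other times the left side is negative, so the bound holds for every $t\le T$. By Doob's inequality, the last term has mean at most $C\sqrt{\tau T\beta}$. This proves Eq. (8). ∎

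### E. Proof of Theorem 3

Take $\eta\le1/(2\lambda_+)$. Along the stationary chain, let $\bar y_t$ be the bounded solution of

$$\bar y_{t+1}=\bar y_t-\eta H_t\big(\bar y_t-y_*(x_t)\big).$$

Then $|\bar y_t|\le K\lambda_+/\lambda_-$. The difference $\tilde y=y-\bar y$ satisfies $\tilde y_{t+1}=R_t\tilde y_t+\zeta^y_t$. Define $Z_t=\tilde y_t\tilde y_t^{\mathsf T}-V_t$.

Now $\|\Gamma_t\|_1\le Cd\Delta(1+|\tilde y_t|^2)$ and $d\Delta\le\sqrt{d\tau\Delta}\le\tau$. The proofs of Lemmas 1 and 2 therefore apply to $\tilde y$, with the single change $\mathbb E|\zeta^x|^2\le Cd\Delta$.

Since $L$ is quadratic in $y$,

$$\partial_eL(x,y)=\partial_eL(x,\bar y)+\tfrac12\partial_eH:\tilde y\tilde y^{\mathsf T}+e\cdot z^b,\qquad e\cdot z^b=\partial_e\nabla_yL(x,\bar y)\cdot\tilde y .$$

Expand $\tilde y_t=\sum_{j\ge1}\Pi\zeta^y_{t-j}$ as in Lemma 2. Given the past up to $s=t-j$, the vector $\Pi^{\mathsf T}\partial_e\nabla_yL(x_t,\bar y_t)$ is a function of $\omega$ with Lipschitz constant at most $Cjq^j$. For a fixed vector $a$, the conditional $L^p$ norm of $a\cdot\zeta_s^y$ is at most $C|a|\sqrt{p\Delta}\,(1+|\tilde y_s|)$. Using this in place of Eq. (S4), the same chaining gives $\mathbb E|z^b|^2\le Cd\Delta$.

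The pair $(x,\bar y)$ thus obeys Eq. (S3), with $z$ replaced by $z+z^b$ and $\Phi$ replaced by

$$\bar\Phi(x,\bar y)=L(x,\bar y)+\frac\Delta2\operatorname{tr}w(H(x)).$$

The Hessian of $\bar\Phi$ is bounded on $|\bar y|\le K\lambda_+/\lambda_-$, uniformly in $n,d$ and small $\eta$. Choose $\eta_0$ so that the corresponding $\Lambda$ satisfies $\eta_0\Lambda\le\alpha$. The first case of Lemma 3 then applies with margin $\alpha/2$.

Taking stationary expectations gives $\mathbb E\mathcal D\le Cd\Delta$, where $\delta$ now includes the increment of $\bar y$. Equation (S3) yields $\mathbb E|\nabla\bar\Phi|^2\le Cd\Delta$. Finally,

$$\nabla_{\bar y}\bar\Phi=H(\bar y-y_*),\qquad |\nabla_x\bar\Phi-\nabla\Phi|\le C|\bar y-y_*|,$$

so $\mathbb E|\nabla\Phi|^2\le Cd\Delta$. ∎

## III. Supplementary materials on sharpness

### A. Proof of Theorem 2

*The landscape.* Choose $b>0$ so that, at $x^*$,

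$$\tau b<\tfrac12\tau v_0'(\lambda)\lambda'^2-2\lambda .$$

This is possible by Eq. (10). Define $U$ by requiring $\Phi=\tau b\ln\cosh(x-x^*)$.

Because $\lambda'$ has compact support,

$$\mathbb E_t(x_{t+1}-x^*)^2-(x_t-x^*)^2\le-c|x_t-x^*|+C(1+|y_t|^4).$$

Together with the drift inequality in Lemma 1, this makes the time-averaged laws tight. The chain is Feller, so the Krylov–Bogoliubov theorem gives a steady state for all large $n$.

*The averaged map.* Put $u=|y|^2$ and $\rho=1-\eta\lambda(x)$. Let $\xi=(x-x^*,\,u-\tau v(\lambda(x^*)))$. Then $\xi_{t+1}=\mathcal T(\xi_t)+g_t$, where $g_t=(\zeta_t^x,\operatorname{tr}M_t+\operatorname{tr}\Gamma_t)$ and

$$\mathcal T(\xi)=\xi-\Big(\eta\Phi'+\tfrac\eta2\lambda'\,[u-\tau v(\lambda)],\ \ (1-\rho^2)[u-\tau v(\lambda)]\Big).$$

Equation (S4), assumption (A2) and the bound $\operatorname{Var}_t|y_{t+1}|^2\ge2\|\Sigma_t\|_F^2$ give

$$|\mathbb E_tg|\le\frac{Cu}n,\qquad \mathbb E_t|g|^2\ge\frac cn,\qquad \mathbb E_t|g|^4\le\frac{C(1+u)^6}{n^2}. \tag{S8}$$

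Let $a=\frac12\tau v'(\lambda)\lambda'^2$, evaluated at $x^*$. The Jacobian at the fixed point $\xi=0$ is

$$J=\begin{pmatrix}1-\eta(\tau b-a)&-\eta\lambda'/2\\(1-\rho^2)\tau v'\lambda'&\rho^2\end{pmatrix}.$$

It satisfies

$$\det J-1=\eta\,[a-\lambda(2-\eta\lambda)-\rho^2\tau b],\qquad \det(I-J)=\eta\tau b\,(1-\rho^2).$$

Both quantities are positive for small $\eta$, and $J=I+O(\eta)$. Hence both eigenvalues lie outside the unit circle. Also $|\mathcal T(\xi)-\xi|\le C\eta|\xi|$ for all $\xi$, with $C$ independent of $\eta$.

Fix such a small $\eta$, and use a Euclidean norm in which $J$ is strictly expanding. There are $r,a_1,c>0$ such that

$$|\xi|^2\le(1-a_1)|\mathcal T(\xi)|^2\ \text{ for }|\xi|\le r,\qquad |\mathcal T(\xi)|\ge c|\xi|\ \text{ for all }\xi. \tag{S9}$$

*Repulsion in the steady state.* Let $\ell(\xi)=\ln(|\xi|^2+h)$ with $h=N/n$, where $N$ is a large constant. Put

$$\mu=\mathcal T(\xi),\qquad s=|\mu|^2+h,\qquad X=(2\mu\cdot g+|g|^2)/s .$$

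Since $1+X\ge h/s$,

$$\ln(1+X)\ge\frac X{1+X}\ge X-\frac shX^2 .$$

Equation (S8) therefore gives

$$\mathbb E_t\ell(\xi_{t+1})-\ell(\xi_t)\ge\ln\frac{s}{|\xi|^2+h}+\frac1s\Big[\frac cn-C(1+u)^6\Big(\frac{|\mu|}n+\frac{|\mu|^2}N+\frac1{nN}\Big)\Big]. \tag{S10}$$

For $|\xi|\le r$, the variable $u$ is bounded and the logarithm is at least $a_1|\mu|^2/s$. Decrease $r$ and increase $N$, independently of $n$. The right side of Eq. (S10) is then at least

$$\frac{c/n+a_1|\mu|^2}{2s}\ge c_1>0 .$$

For $|\xi|>r$, Eq. (S9) bounds the right side below by $-C(1+u)^6$.

In a steady state the left side has mean zero. Lemma 1 and Hölder's inequality give

$$c_1\,\mathbb P(|\xi|\le r)\le C\,\mathbb P(|\xi|>r)^{1/4}.$$

Thus $\mathbb P(|\xi|>r)$ is bounded below, uniformly in $n$ and in the steady state.

Suppose that $\mathbb E|\varphi'|^2\to0$ along a sequence of steady states with $n\to\infty$. Then $x_t$ and $x_{t+1}$ both tend to $x^*$ in probability. Since $\lambda'(x^*)\ne0$ and $\zeta^x\to0$, the update of $x$ forces $u\to\tau v(\lambda(x^*))$ in probability. Hence $\xi\to0$ in probability, a contradiction. ∎

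### B. Optimal order of the error

Take the same form of landscape with $\lambda'(x^*)\ne0$ and random-shift noise. Fix $\tau$ and $\eta$ so that Eq. (5) holds, and let $n\to\infty$.

Theorem 1(a) gives $x\to x^*$ in probability. By Anderson's inequality, $|y|^2$ stochastically dominates $c\Delta$ times a chi-squared variable with $n$ degrees of freedom. So $|y|^2\ge c$ with probability tending to one.

Since $D_{xx}\ge\lambda'(x)^2|y|^2$, the conditionally Gaussian step $\delta_t$ then has variance at least $c\Delta$. Stationarity and $\varphi'=b\tanh(x-x^*)$ now give

$$c\Delta\le\mathbb E\min(1,\delta_t^2)\le4\,\mathbb E\min\big(1,(x-x^*)^2\big)\le C\,\mathbb E|\varphi'(x)|^2 .$$

This matches the order of Eq. (6). ∎
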